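# Centers of parking functions and Laplacian spectra, with a proof of the Shi–Ish center conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Guedes de Oliveira counted the parking functions whose center has a given size. They later conjectured that the same numbers count the Pak–Stanley labels of every arrangement "between Shi and Ish". We prove a theorem that contains both their formula and their conjecture. For every directed multigraph $D$ on $[n]$ with an arc $j\to k$ for all $j<k$, the number of $D$-parking functions with center of size $r$ is
$$\sum_i(-1)^i\binom ri\det(L-iI),$$
where $L$ is the Laplacian of $D$. We extend the accompanying equidistribution results, prove the conjecture a second time by an explicit bijection, and deduce a criterion for the Pak–Stanley labeling to be injective.

## 1. Introduction

### 1.1 Previous results

Write $\mathbb N=\{0,1,\dots\}$ and $S_{>j}=\{k\in S:k>j\}$. The **center** $Z(a)\subseteq[n]$ of a word $a\in\mathbb N^n$ is defined by scanning from right to left:
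$$j\in Z(a)\iff a_j\le |Z(a)_{>j}|. \tag{1}$$
Put $z(a)=|Z(a)|$. By downward induction, $Z(a)$ is the largest set $\{x_1>\dots>x_r\}$ with $a_{x_i}<i$ for all $i$.

This is the *reverse center* of [DG2]. The convention of [DG1] is obtained by reversing the word and adding 1 to each entry, which does not affect counts of classical parking functions. The **run** of $a$ is the least nonnegative integer that does not occur in $a$.

The main theorem of Duarte and Guedes de Oliveira [DG1] says that the number of parking functions of length $n$ with center of size $r\ge 1$ is
$$c(n,r)=r!\sum_{e_1+\dots+e_r=n-r}\ \prod_{k=1}^r(n-k)^{e_k}
=r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(n-1-j)^{n-1}. \tag{2}$$
The same number counts parking functions with run $r$, rook words with run $r$, and trees on $n+1$ vertices in which depth-first search takes $r$ steps before backtracking.

In [DG2] they considered, for $i<j$, the hyperplanes
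$$C_{ij}:x_i=x_j,\qquad S_{ij}:x_i=x_j+1,\qquad I_{ij}:x_1=x_j+i.$$
For $X\subseteq\{2,\dots,n-1\}$, the arrangement $\mathcal A^X$ consists of all $C_{ij}$, the $S_{ij}$ with $i\in X$, and the $I_{ij}$ with $i\notin X$. The two extreme cases are the Shi arrangement, whose Pak–Stanley labels are the parking functions, and the Ish arrangement ($X=\varnothing$). They extended (2) to the Ish labels and made the following conjecture.

**Conjecture** [DG2]. *For every $X$, exactly $c(n,r)$ of the Pak–Stanley labels of $\mathcal A^X$ have center of size $r$.*

To my knowledge this has remained open. The labels were characterized in [DG3] when $X$ is a final interval.

Other later work concerns the run. Du (see [FLL]) showed that it is equidistributed with the number of prime components, and Li and Lin [LL] proved that the joint distribution is symmetric. Fang, Li and Lin [FLL] extended this symmetry to vector parking functions and computed the joint generating function for $(a,b)$-parking functions. These families are all invariant under permuting coordinates, whereas the labels of $\mathcal A^X$ generally are not.

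### 1.2 Definitions

A *digraph* $D$ on $[n]$ has $m_{jk}\ge0$ arcs from $j$ to $k$, and no loops. Put $m(j,S)=\sum_{k\in S}m_{jk}$, and let $\delta_j=m(j,[n])$ be the outdegree of $j$. The Laplacian is $L=\operatorname{diag}(\delta_j)-(m_{jk})$.

A word $a\in\mathbb N^n$ is a **$D$-parking function** if
$$\text{for every }S\subsetneq[n]\text{ there is }j\in[n]\setminus S\text{ with }a_j\le m(j,S).$$
Let $\mathrm{PF}(D)$ be the set of these words, and let $N_r(D)$ be the number of them with $z(a)=r$. The complete digraph $K_n$ gives the classical parking functions.

Call $D$ **braided** if $m_{jk}\ge1$ for all $j<k$, and **simply braided** if $m_{jk}=1$ for all $j<k$. In both cases the arcs from larger to smaller vertices are arbitrary.

For braided $D$, form $\widehat D$ by adding a root $n+1$ and one arc $j\to n+1$ for each $j\in[n]$. *Mark* one arc $j\to k$ for each pair $j<k\le n+1$. A **tree** $T$ is a choice of one arc $T(j)$ out of each non-root vertex, with no directed cycle. Let $M(T)$ be the set of non-root vertices whose path to the root uses only marked arcs. For $K_n$ this is a maximal monotone subtree, as in [SS].

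A **cut** of $a\in \mathrm{PF}(D)$ is a set $S\subseteq[n]$ such that $a|_S$ is a parking function of the induced digraph $D[S]$ and $a_j\ge m(j,S)$ for all $j\notin S$. Let $\operatorname{pri}(a)$ be the number of nonempty cuts. For $K_n$ this is the number of components in Gessel's prime decomposition.

Finally, let $\mathcal A$ be a finite set of hyperplanes of the form $x_k-x_j=c$ in $\mathbb R^n$, and let $p$ be a base point on none of them. Write each hyperplane so that $p_k-p_j<c$, and give it an arc $j\to k$. This defines a digraph $D_{\mathcal A}$. The **Pak–Stanley label** $\lambda(R)$ of a region $R$ has as its $j$th entry the number of hyperplanes that separate $R$ from $p$ and whose arc leaves $j$. If $\mathcal A$ contains all $C_{ij}$ and $p_1>\dots>p_n$, then $D_{\mathcal A}$ is braided.

### 1.3 New results

**Theorem 1.** *Let $D$ be braided and $0\le r\le n$. Then*
$$N_r(D)=\sum_{i=0}^r(-1)^i\binom ri\det(L-iI). \tag{3}$$
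*Equivalently,*
$$\det(yI+L)=\sum_{r=0}^nN_r(D)\binom{y+r-1}{r}. \tag{4}$$
*Moreover, $N_r(D)$ also counts:*

- (a) *the trees $T$ of $\widehat D$ with $|M(T)|=r$;*
- (b) *the $D$-parking functions with $\operatorname{pri}=r$;*
- (c) *the $D$-parking functions with run $r$, provided $m_{jk}\ge1$ for all $j\ne k$.*

Thus two braided digraphs have the same distribution of center sizes if and only if they have the same Laplacian spectrum. For $K_n$ we have $\det(L-iI)=-i(n-i)^{n-1}$, and (3) becomes (2).

**Theorem 2.** *Let $D$ be simply braided. Then*
$$\det(yI+L)=y\prod_{j=2}^n(y+\delta_j+1).$$
*Hence two simply braided digraphs have the same distribution of center sizes if and only if they have the same multiset of outdegrees. Moreover, there is an explicit bijection*
$$\mathrm{PF}(D)\longrightarrow\{(w_2,\dots,w_n,0):0\le w_j\le\delta_j+1\}$$
*that preserves $z$.*

**Corollary 3.** *The conjecture is true. More generally, let $\mathcal A$ consist of all $C_{ij}$ and, for each $j$, any $j-1$ distinct hyperplanes $x_i-x_j=c$ with $i<j$ and $c>0$. Take $p_1>\dots>p_n$ with $p_1-p_n$ smaller than every such $c$. Then exactly $c(n,r)$ labels of $\mathcal A$ have center of size $r$.*

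Following [AR], the number of *degrees of freedom* $\operatorname{dof}(R)$ of a region is the dimension of its recession cone in $\mathbb R^n$.

**Theorem 4.** *Suppose $D=D_{\mathcal A}$ is braided, and let $f_r$ be the number of regions of $\mathcal A$ with $r$ degrees of freedom. Then $f_r\ge N_r(D)$ for every $r$, and the following are equivalent:*

1. *the Pak–Stanley labeling is injective;*
2. *$f_r=N_r(D)$ for every $r$;*
3. *the characteristic polynomial of $\mathcal A$ is $\chi_{\mathcal A}(t)=\det(tI-L)$.*

Bernardi and Goregaokar [BG] classified the injective cases among transitive arrangements. Theorem 4 is a criterion rather than a classification, and it does not assume transitivity.

Formula (4) follows from a more general identity, Theorem 5, which also tracks the sum of the entries and covers vector parking functions. Section 7 uses it to give a $q$-analogue of (2).

### 1.4 Results used

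Besides the classical theorems of Whitney and Zaslavsky, recalled in Section 6, we use two published facts.

- **(F1)** ([PS, Theorem 2.1] and the matrix-tree theorem.) Let $D$ be any digraph and $y\ge1$ an integer. Add a root and $y$ arcs from each vertex to it. The number of trees of the resulting digraph is $\det(yI+L)$. This is also the number of $a\in\mathbb N^n$ such that every $S\subsetneq[n]$ admits $j\notin S$ with $a_j<y+m(j,S)$.
- **(F2)** (Mazin [M].) For every $\mathcal A$ and $p$ as above, the set of Pak–Stanley labels is $\mathrm{PF}(D_{\mathcal A})$. Mazin's normalization is obtained by the substitution $x\mapsto p-x$.

## 2. The shift identity

Suppose we are given integers $d_S(j)$, for $S\subsetneq[n]$ and $j\in[n]\setminus S$, such that
$$d_S(j)\ge|S_{>j}|. \tag{5}$$
For an integer $y\ge1$ put
$$\mathcal P_y=\{a\in\mathbb N^n:\text{ every }S\subsetneq[n]\text{ admits }j\notin S\text{ with }a_j<y+d_S(j)\}.$$
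Taking $S=[n]\setminus\{j\}$ shows that $\mathcal P_y$ is finite. There are two main examples.

- If $D$ is braided and $d_S(j)=m(j,S)$, then $\mathcal P_1=\mathrm{PF}(D)$.
- If $u_1\le\dots\le u_n$, $u_i\ge i$, and $d_S(j)=u_{|S|+1}-1$, then $\mathcal P_1$ is the set of vector parking functions for $u$. These are the words whose increasing rearrangement satisfies $a_{(i)}<u_i$.

Write $|a|=\sum_j a_j$ and $[k]_q=1+q+\dots+q^{k-1}$, and let $\binom{\cdot}{\cdot}_q$ be the Gaussian binomial coefficient.

**Theorem 5.** *For every integer $y\ge1$,*
$$\sum_{a\in\mathcal P_y}q^{|a|}=\sum_{a\in\mathcal P_1}q^{|a|+(y-1)(n-z(a))}\binom{y+z(a)-1}{z(a)}_q .$$
*In particular, $|\mathcal P_y|=P(y)$ for a polynomial $P$, and*
$$\#\{a\in\mathcal P_1:z(a)=r\}=\sum_{i=0}^r(-1)^i\binom riP(-i).$$

The idea of enlarging the object by a parameter and expanding in a factorial basis goes back to the rook factorization theorem [GJW]. Shifted centers like those below appear in [DG4].

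*Proof.* Define $Z_y(a)$ by the downward recursion
$$j\in Z_y(a)\iff a_j<y+|Z_y(a)_{>j}|,$$
so that $Z_1(a)=Z(a)$. Fix $Z\subseteq[n]$ of size $r$. Then $Z_y(a)=Z$ if and only if
$$0\le a_j<y+|Z_{>j}|\quad(j\in Z),\qquad a_j=y+|Z_{>j}|+b_j\ \text{ with }b_j\ge0\quad(j\notin Z).$$
We determine when such a word lies in $\mathcal P_y$. Let $S\subsetneq[n]$.

If $Z\not\subseteq S$, let $j=\max(Z\setminus S)$. Then $Z_{>j}\subseteq S_{>j}$, so (5) gives
$$a_j<y+|S_{>j}|\le y+d_S(j).$$
Thus the condition for $S$ holds automatically.

If $Z\subseteq S$, the condition for $S$ says that some $j\notin S$ has $b_j<d_S(j)-|Z_{>j}|$. This involves neither $y$ nor the entries $a_j$ with $j\in Z$.

As $j$ runs through $Z$, the number $|Z_{>j}|$ takes the values $0,\dots,r-1$. Therefore
$$\sum_{a\in\mathcal P_y,\ Z_y(a)=Z}q^{|a|}=[y]_q[y+1]_q\cdots[y+r-1]_q\;q^{y(n-r)}\,C_Z(q),$$
where $C_Z(q)$ does not depend on $y$. The right side equals its value at $y=1$ multiplied by $q^{(y-1)(n-r)}\binom{y+r-1}{r}_q$. Summing over $Z$ proves the identity.

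Now put $q=1$ and $\beta_r(y)=\binom{y+r-1}{r}$. We obtain $P=\sum_{a\in\mathcal P_1}\beta_{z(a)}$. The operator $\nabla g(y)=g(y)-g(y-1)$ sends $\beta_r$ to $\beta_{r-1}$ for $r\ge1$, and sends $\beta_0=1$ to $0$. Also $\beta_r(0)=0$ for $r\ge1$. Hence the coefficient of $\beta_r$ in $P$ is
$$(\nabla^rP)(0)=\sum_i(-1)^i\binom riP(-i).\qquad\square$$

For braided $D$, (F1) gives $P(y)=\det(yI+L)$. **This proves (3) and (4).**

The braided hypothesis cannot simply be dropped. If $n=2$ and the only arc is $2\to1$, then $\mathrm{PF}(D)=\{00,01\}$ and $N_2(D)=1$, while the right side of (3) is $2$.

The next proposition contains Theorem 1(c).

**Proposition 6.** *If $d_S(j)\ge|S|$ for all $S$ and $j$, then $z$ and the run are equidistributed on $\mathcal P_1$.*

*Proof.* Fix $r$. Call two words equivalent if they have the same entries greater than $r$ in the same positions. Fix a class, and let $s$ be the number of remaining positions, which carry entries in $\{0,\dots,r\}$.

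The words of the class with run $r$ correspond to the surjections from these positions onto $\{0,\dots,r-1\}$. There are $r!\,S(s,r)$ of them, where $S(s,r)$ is the Stirling number of the second kind.

To count the words with $z=r$, scan from the right, and suppose that $k\le r$ center positions have been found. An entry greater than $r$ does not join the center. Of the values $0,\dots,r$, exactly $k+1$ join and $r-k$ do not. So the count is
$$r!\,h_{s-r}(r,r-1,\dots,0)=r!\,S(s,r),$$
where $h$ is the complete homogeneous symmetric polynomial.

It remains to check that, within the class, either all words with center size $r$ or run $r$ lie in $\mathcal P_1$, or none do. Such a word has at least $i+1$ entries $\le i$ for each $i<r$. So it satisfies the condition for every set $S$ with $|S|<r$. If $|S|\ge r$, then $d_S(j)\ge r$, so whether $a_j\le d_S(j)$ depends only on the class. $\square$

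## 3. Trees

The following proposition proves Theorem 1(a), even at the level of sets. The bijection is the arc-by-arc form of Dhar's burning algorithm (compare [CL]), with the marked arcs given priority.

**Proposition 7.** *For braided $D$ there is an explicit bijection $a\mapsto T$ from $\mathrm{PF}(D)$ to the trees of $\widehat D$ such that $Z(a)=M(T)$.*

*Proof.* Totally order the arcs of $\widehat D$, with the marked arcs first. Start with $B=\{n+1\}$. An arc is *available* if it has not been examined, its tail is outside $B$, and its head is in $B$. While some arc is available, examine the first one, say $e:j\to k$. Either reject it, or accept it and add $j$ to $B$.

Given $a\in\mathrm{PF}(D)$, accept $e$ exactly when $a_j$ arcs out of $j$ have been examined before it. Suppose the process stops with $S=B\cap[n]\ne[n]$. Then every $j\notin S$ has had all its $1+m(j,S)$ arcs into $B$ rejected, so $a_j>m(j,S)$. This contradicts $a\in\mathrm{PF}(D)$. Thus every vertex enters $B$, and the accepted arcs form a tree.

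Conversely, given a tree $T$, accept $e$ exactly when $e=T(j)$. Every vertex enters $B$, by induction on its distance to the root in $T$. Let $a_j$ be the number of rejected arcs out of $j$. For $S\subsetneq[n]$, the first $j\in[n]\setminus S$ to enter $B$ satisfies $a_j+1\le1+m(j,S)$. Hence $a\in\mathrm{PF}(D)$.

For corresponding $a$ and $T$, the two processes agree step by step. So the two maps are mutually inverse.

Now consider the first moment at which no marked arc is available, and let $Z=B\cap[n]$ at that moment. So far only marked arcs have been examined.

- If $j\in Z$, the $a_j+1$ examined arcs out of $j$ are marked and end in $Z\cup\{n+1\}$. Thus $a_j\le|Z_{>j}|$. All arcs accepted so far are marked, so $j\in M(T)$.
- If $j\notin Z$, all $1+|Z_{>j}|$ marked arcs from $j$ into $Z\cup\{n+1\}$ have been rejected. Thus $a_j>|Z_{>j}|$, and $T(j)$ is not one of these arcs.

By (1), $Z=Z(a)$. No marked arc of $T$ enters $Z\cup\{n+1\}$ from outside, so $Z=M(T)$. $\square$

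## 4. Simply braided digraphs and the conjecture

Throughout this section $D$ is simply braided.

### 4.1 The determinant

Every row of $yI+L$ has sum $y$, and every entry above the diagonal is $-1$. Add all other columns to the first and factor out $y$, leaving a column of ones. Add this column to each of the others. The result is lower triangular, with diagonal
$$1,\ y+\delta_2+1,\ \dots,\ y+\delta_n+1.$$
(For $\mathcal A^X$ and $y=1$, essentially this computation appears in [DG2].)

This proves the product formula in Theorem 2. Since $\delta_1=n-1$ always, the statement about outdegrees follows from (4).

### 4.2 Proof of Corollary 3

The hyperplane $C_{ij}$ gives an arc $i\to j$. A hyperplane $x_i-x_j=c$ with $i<j$ and $c>0$ gives an arc $j\to i$. So $D_{\mathcal A}$ is simply braided, with
$$\delta_j=(n-j)+(j-1)=n-1.$$
Hence $\det(yI+L)=y(y+n)^{n-1}$. By (F2) and (3), the number of labels with center of size $r$ is
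$$\sum_{i=1}^r(-1)^{i-1}\,i\binom ri(n-i)^{n-1}=r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(n-1-j)^{n-1}=c(n,r).$$

The arrangement $\mathcal A^X$ is of this form, because for each $j$ it has one of $S_{ij}$, $I_{ij}$ for each $i<j$, and these hyperplanes are distinct. Our labeling is the one in [DG2]: the base region is $x_n+1>x_1>\dots>x_n$, crossing $C_{ij}$ increases entry $i$, and crossing $S_{ij}$ or $I_{ij}$ increases entry $j$. $\square$

The corollary does not extend from center sizes to center sets. For $n=4$, the labels with a one-element center are distributed as follows.

| | $Z=\{1\}$ | $Z=\{2\}$ | $Z=\{3\}$ | $Z=\{4\}$ | total |
|---|---|---|---|---|---|
| Shi | 16 | 8 | 3 | 0 | 27 |
| $X=\{2\}$ | 20 | 7 | 0 | 0 | 27 |
| Ish | 27 | 0 | 0 | 0 | 27 |

### 4.3 The bijection

We merge the smallest vertices one at a time, an idea taken from the blob code of Orlin and Picciotto [P].

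For $1\le j\le n$, let $D_j$ have the vertices $*<j+1<\dots<n+1$, with root $n+1$. The vertices $j+1,\dots,n$ keep all their arcs from $\widehat D$; those with head in $[j]$ are redirected to $*$ and remain distinct. The vertex $*$ has exactly one arc to each of $j+1,\dots,n+1$. The marked arcs are the upward ones. Put $\mu(T)=|M(T)|$.

Then $D_1=\widehat D$, while $D_n$ has a single tree, for which $\mu=1$.

Let $A_j$ consist of the arcs of $\widehat D$ out of $j$ together with one extra symbol $\circ$. Thus $|A_j|=\delta_j+2$.

**Lemma 8.** *For $2\le j\le n$ there is an explicit bijection*
$$\{\text{trees of }D_j\}\times A_j\to\{\text{trees of }D_{j-1}\},\qquad (T,e)\mapsto T_e.$$
*For each $T$, exactly $\mu(T)+1$ elements $e$ give $\mu(T_e)=\mu(T)+1$. All the others give $\mu(T_e)=\mu(T)$.*

*Proof.* Let $U=\{j+1,\dots,n+1\}$. Fix a choice $F$ of one arc out of each of $j+1,\dots,n$, with no cycle inside $U$. The bijection will preserve $F$.

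Following $F$ from a vertex of $U$, we end at $n+1$, at $j$, or in $[j-1]$. This partitions $U$ into three sets $V$, $J$, $K$, respectively. Let $V_0\subseteq V$ be the set of vertices that reach $n+1$ by upward arcs only, including $n+1$ itself. Below, $\mathbb 1[\cdot]$ is 1 if the statement holds and 0 otherwise.

A tree $T$ of $D_j$ extending $F$ is determined by the head $v$ of the arc out of $*$, which may be any element of $V$. We have
$$\mu(T)=|V_0|-1+\mathbb 1[v\in V_0].$$

To extend $F$ to a tree of $D_{j-1}$, we must choose arcs out of $*$ and $j$. The result is acyclic exactly when:

- the arc out of $*$ does not end in $K$;
- the arc out of $j$ does not end in $J$;
- at least one of the two ends in $V$.

Define $T_e$ by the following table.

| $e$ | arc out of $*$ | arc out of $j$ | $\mu(T_e)-\mu(T)$ |
|---|---|---|---|
| an arc with head $u\notin J$ | $*\to v$ | $e$ | $\mathbb 1[u\in V_0]$ |
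| the arc with head $u\in J$ | $*\to u$ | $j\to v$ | $0$ |
| $\circ$ | $*\to j$ | $j\to v$ | $\mathbb 1[v\in V_0]$ |

As $v$ and $e$ vary, the first row lists once each extension in which the arc out of $*$ ends in $V$. Since $j$ has exactly one arc to each vertex of $U$, the other two rows list once each extension in which that arc ends in $J\cup\{j\}$. So the map is a bijection.

To check the last column, note that the path from a vertex of $U\setminus V_0$ always contains a downward arc. Hence $M(T_e)\cap U=V_0\setminus\{n+1\}$. The number of elements of $\{*,j\}$ in $M(T_e)$ is, in the three rows respectively,
$$\mathbb 1[v\in V_0]+\mathbb 1[u\in V_0],\qquad \mathbb 1[v\in V_0],\qquad 2\cdot\mathbb 1[v\in V_0].$$
So the number of $e$ that increase $\mu$ is $|V_0|+\mathbb 1[v\in V_0]=\mu(T)+1$. $\square$

*End of the proof of Theorem 2.* Given a tree $T$ of $D_j$, number the elements of $A_j$ from $0$ to $\delta_j+1$. Put those that increase $\mu$ first, and use a fixed order within each of the two groups.

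Start from the unique tree of $D_n$. For $j=n,n-1,\dots,2$, apply Lemma 8 with the element numbered $w_j$. This gives a bijection from the words $(w_2,\dots,w_n,0)$ with $0\le w_j\le\delta_j+1$ to the trees of $\widehat D$.

The statistic $\mu$ starts at 1, and it increases at step $j$ exactly when $w_j$ is at most its current value. This is the recursion (1) for the word $(w_2,\dots,w_n,0)$. So the final value of $\mu$ is the center size of that word. Composing with Proposition 7 completes the proof. $\square$

In the situation of Corollary 3, the target is always $\{0,\dots,n\}^{n-1}\times\{0\}$. We therefore get explicit $z$-preserving bijections between the label sets of any two of these arrangements. This is a second proof of the conjecture, independent of Section 2.

It also explains the first sum in (2). Once $k$ center positions have been found, $k+1$ letters enlarge the center and $n-k$ do not.

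## 5. Prime components

We prove Theorem 1(b). Let $D$ be braided and $a\in\mathrm{PF}(D)$. Both $\varnothing$ and $[n]$ are cuts of $a$.

**Lemma 9.** *The cuts of $a$ form a chain.*

*Proof.* Suppose that $S$ and $S'$ are incomparable cuts. Applying the parking condition for $a|_S$ to $S\cap S'$ gives $j\in S\setminus S'$ with $a_j\le m(j,S\cap S')$. Since $S'$ is a cut, $a_j\ge m(j,S')$. Hence $m(j,S'\setminus S)=0$.

By symmetry, some $k\in S'\setminus S$ has $m(k,S\setminus S')=0$. Then $m_{jk}=m_{kj}=0$, which is impossible in a braided digraph. $\square$

Let $(B_1,\dots,B_y)$ be an ordered partition of $[n]$, with empty blocks allowed. Put $S_i=B_1\cup\dots\cup B_i$ and $S_0=\varnothing$. For $a\in\mathbb Z^n$ define $a^i\in\mathbb Z^{B_i}$ by
$$a_j=m(j,S_{i-1})+a^i_j\qquad(j\in B_i). \tag{6}$$

**Lemma 10.** *The word $a$ lies in $\mathrm{PF}(D)$ and has every $S_i$ as a cut if and only if $a^i\in\mathrm{PF}(D[B_i])$ for every $i$.*

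*Proof.* Suppose that $a\in\mathrm{PF}(D)$ and all $S_i$ are cuts. Then $a^i\ge0$, because $S_{i-1}$ is a cut. For $S\subsetneq B_i$, apply the parking condition for $a|_{S_i}$ to $S_{i-1}\cup S$. It gives $j\in B_i\setminus S$ with $a^i_j\le m(j,S)$.

Conversely, suppose that every $a^i$ is a parking function, and fix $h$. For $j\notin S_h$, (6) gives $a_j\ge m(j,S_h)$. For $S\subsetneq S_h$, let $i\le h$ be least with $B_i\not\subseteq S$. Some $j\in B_i\setminus S$ has $a^i_j\le m(j,S\cap B_i)$. Since $S_{i-1}\subseteq S$, it follows that $a_j\le m(j,S)$. Thus $a|_{S_h}\in\mathrm{PF}(D[S_h])$. The case $h=y$ gives $a\in\mathrm{PF}(D)$. $\square$

Count the pairs consisting of $a\in\mathrm{PF}(D)$ and cuts $S_1\subseteq\dots\subseteq S_{y-1}$ of $a$. Lemmas 9 and 10 give
$$\sum_{a\in\mathrm{PF}(D)}\binom{y+\operatorname{pri}(a)-1}{\operatorname{pri}(a)}=\sum_{(B_1,\dots,B_y)}\ \prod_{i=1}^y|\mathrm{PF}(D[B_i])|.$$

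By (F1) with one root arc per vertex, applied to each block, the right side counts the trees of $D$ with $y$ numbered root arcs per vertex. Here $B_i$ is the set of vertices whose path ends with a root arc numbered $i$. By (F1) again, the right side is $\det(yI+L)$. Comparing with (4) proves Theorem 1(b) and completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 4

Call $S\subseteq[n]$ a *cut of the region $R$* if its indicator vector lies in the recession cone of $R$.

That cone is defined by inequalities of the form $v_k\ge v_j$, with at least one for each pair $\{j,k\}$. These generate a total preorder on $[n]$. The dimension of the cone is the number of classes of the preorder, which is also its number of nonempty up-sets. So the cuts of $R$ form a chain with $\operatorname{dof}(R)$ nonempty members.

Let $\mathcal A[B]$ be the arrangement in $\mathbb R^B$ of those hyperplanes that involve only coordinates in $B$, with base point $p|_B$. Its digraph is $D[B]$.

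Fix $(B_1,\dots,B_y)$ as in Section 5. If every $S_i$ is a cut of $R$, then for each hyperplane joining two different blocks, $R$ lies on the side where the coordinate in the earlier block is large. Hence $R$ is determined by a tuple of regions $R_i$ of the arrangements $\mathcal A[B_i]$. Every tuple occurs: choose a point in each $R_i$ and translate the blocks far apart, with $B_1$ highest. For such a region,
$$\lambda_j(R)=m(j,S_{i-1})+\lambda_j(R_i)\qquad(j\in B_i),$$
which is relation (6).

By (F2) and Lemma 10, every cut of $R$ is therefore a cut of $\lambda(R)$. Conversely, take $a\in\mathrm{PF}(D)$ with its full chain of cuts. By Lemma 10 and (F2), we can choose regions $R_i$ with labels $a^i$. They give a region with label $a$ that has all these cuts. Therefore
$$\operatorname{pri}(a)=\max\{\operatorname{dof}(R):\lambda(R)=a\}.$$

With Theorem 1(b), this gives $f_r\ge N_r(D)$. Since $\sum_r f_r$ is the number of regions and $\sum_rN_r(D)$ is the number of labels, statements 1 and 2 are equivalent.

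For statement 3 we use the identity
$$(-1)^n\chi_{\mathcal A}(-y)=\sum_rf_r\binom{y+r-1}{r}, \tag{7}$$
due to Chen, Fu, Wang and Yang [CFWY] and to Zhang [Z]. Here is a short proof.

Whitney's theorem says that $\chi_{\mathcal A}(t)=\sum_{\mathcal B}(-1)^{|\mathcal B|}t^{\dim\bigcap\mathcal B}$, summed over the subsets $\mathcal B\subseteq\mathcal A$ with nonempty intersection. The exponent is the number of components of the graph that $\mathcal B$ defines on $[n]$. Colouring these components with $y$ colours gives
$$(-1)^n\chi_{\mathcal A}(-y)=\sum_{(B_1,\dots,B_y)}\ \prod_i(-1)^{|B_i|}\chi_{\mathcal A[B_i]}(-1).$$
By Zaslavsky's theorem, the $i$th factor is the number of regions of $\mathcal A[B_i]$. So the right side counts regions $R$ together with cuts $S_1\subseteq\dots\subseteq S_{y-1}$ of $R$, which proves (7).

Comparing (7) with (4) shows that statements 2 and 3 are equivalent. $\square$

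## 7. Further formulas

In the first three examples, take $p_1>\dots>p_n>p_1-1$.

**Extended Shi arrangements.** For the hyperplanes $x_i-x_j\in\{-m+1,\dots,m\}$ with $i<j$ and $m\ge1$, all arc multiplicities equal $m$. So $\det(yI+L)=y(y+mn)^{n-1}$, and (3) gives
$$N_r=r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(mn-1-j)^{n-1}.$$

**Extended Catalan arrangements.** For $x_i-x_j\in\{-m,\dots,m\}$, the multiplicity is $m+1$ upward and $m$ downward. Proceed as in §4.1, but add $m+1$ times the column of ones. This gives $\det(yI+L)=yQ(y)$ with $Q(y)=(n-1)!\binom{y+mn+n-1}{n-1}$. Hence
$$N_r=r\,(\nabla^{r-1}Q)(-1)=r\,(n-1)!\binom{mn+n-r-1}{n-r}.$$

**Deleted arrangements.** Let $G$ be a graph on $[n]$. Take all $C_{ij}$ and, for each edge $i<j$ of $G$, either $S_{ij}$ or $I_{ij}$. The outdegrees do not depend on these choices. By Theorem 2, neither does the distribution of center sizes of the labels. In particular, it is the same for the arrangements $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ of [AR].

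**A $q$-analogue of (2).** Let $c_{n,r}(q)=\sum_a q^{\binom n2-|a|}$, summed over the classical parking functions of length $n$ with $z(a)=r$. Let $E(x)=\sum_{n\ge0}q^{\binom n2}x^n/n!$.

**Proposition 11.**
$$\sum_{n\ge r}c_{n,r}(q)\,(q-1)^n\frac{x^n}{n!}=\frac1{E(x)}\sum_{n\ge r}q^{\binom{n-r}2}\prod_{i=0}^{r-1}(q^{n-i}-1)\,\frac{x^n}{n!}.$$

*Proof.* For $D=K_n$ put $I_n^{y}=\sum_{a\in\mathcal P_y}q^{\binom n2+n(y-1)-|a|}$. Theorem 5, with $q$ replaced by $1/q$, gives
$$I_n^{y}=\sum_rc_{n,r}(q)\binom{y+r-1}{r}_q. \tag{8}$$
(An expansion of the same shape defines the functions $E_{n,k}$ of Garsia and Haglund [GH].)

Every word in $\mathbb N^n$ splits uniquely into $k$ entries forming an element of $\mathcal P_y$ for $K_k$, and $n-k$ entries that are at least $y+k$. Here $k$ is maximal such that $a_{(i)}<y+i-1$ for all $i\le k$. Summing $q^{-|a|}$ over $\mathbb N^n$ and clearing denominators yields the standard relation
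$$q^{\binom n2+yn}=\sum_k\binom nk(q-1)^kI_k^{y}\,q^{\binom{n-k}2}. \tag{9}$$

Gauss's identity $u^n=\sum_r\binom nr_t\prod_{i=0}^{r-1}(u-t^i)$, with $u=q^y$ and $t=1/q$, gives
$$q^{\binom n2+yn}=\sum_rq^{\binom{n-r}2}\prod_{i=0}^{r-1}(q^{n-i}-1)\,\binom{y+r-1}{r}_q. \tag{10}$$

Substitute (8) into (9). Since $\binom{y+r-1}{r}_q$ is a polynomial of degree $r$ in $q^y$, we may compare its coefficients with those in (10). The result is the stated identity multiplied by $E(x)$. $\square$

For example, $c_{3,2}(q)=2+3q+q^2$, which refines $c(3,2)=6$.
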